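\documentclass[runningheads]{llncs}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of Constant Approximation for Unit Demand Value Maximizers
with Budget and Return-on-spend Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Unit Demand Value Maximizers}
\institute{}
\maketitle

\begin{abstract}
The paper studies how to sell divisible items to unit-demand agents who maximize
their obtained values under budget and return-on-spend constraints. Lu, Xu and
Zhang~\cite{LXZ} proved that a truthful mechanism can collect a constant fraction
of the offline optimal revenue even if values, budgets and target ratios are all
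private. Their constant is $1/30528$. We give a short and self-contained proof of
this theorem, with constant $1/39$. The proof follows a single greedy scan and
reveals whether an agent is sampled only after the scan has assigned her an item.
One potential function then takes the place of the monotonicity lemmas and the
concentration argument, and no auxiliary mechanism is needed. The same proof
applies to the original prices and probabilities of~\cite{LXZ}, for which it gives
$1/2274$.

\keywords{Auction Design \and Value Maximizers \and Return-on-spend Constraints
\and Random Sampling.}
\end{abstract}

\section{Introduction}

An auction turns the reports of $n$ agents into an allocation $\{x_{ij}\}$ of $m$
items and payments $\{p_i\}$. How much it can earn depends on how an agent weighs
her obtained value $v_i$ against her payment $p_i$. A quasi-linear agent cares
about their difference. An auto-bidding agent typically cares about the value
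only, and treats the payment as a constraint.

\paragraph{Value Maximizer.}
In the model of~\cite{BDMMZ,LXZ}, agent $i$ has a budget $B_i$ and a target ratio
$\tau_i$ for her return-on-spend (RoS). Her utility is
\begin{equation}\label{eq:utility}
u_i:=\begin{cases}
v_i & \text{if $p_i\le B_i$ and $\tau_ip_i\le v_i$,}\\
-\infty & \text{otherwise.}
\end{cases}
\end{equation}
We work in the \emph{fully private} setting: she may misreport her values, her
budget and her target ratio at once.

\paragraph{Revenue maximization and benchmarks.}
The revenue is compared with the \emph{first-best} benchmark, which is what an
auctioneer who knew all the private information could collect. The main theorem
of Lu, Xu and Zhang~\cite[Section~3.3]{LXZ} says that for divisible items and
unit-demand agents, a truthful mechanism obtains a constant fraction of this
benchmark. The purpose of this paper is to prove that theorem more simply.

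\subsection{Our Results}

\paragraph{Problem Formulation.}
There is one divisible unit of each item $j\in[m]$. Agent $i\in[n]$ has a value
$v_{ij}\ge0$ per unit of item $j$, a budget $B_i>0$ and a target ratio
$\tau_i>0$. Write
\[
w_{ij}:=\frac{v_{ij}}{\tau_i}
\qquad\text{and}\qquad
c_{ij}:=\min\{B_i,w_{ij}\}.
\]
We call $w_{ij}$ the \emph{weight} of the pair $(i,j)$. Agent $i$ can pay at most
$\min\{B_i,w_{ij}x\}$ for a fraction $x$ of item $j$, and at most $c_{ij}$ for
the whole item. In an allocation, $x_{ij}\ge0$, every item has
$\sum_ix_{ij}\le1$, and every agent has $x_{ij}>0$ for at most one $j$. The
benchmark is
\[
\opt:=\max_{\mathbf{x}}\ \sum_{i}\min\Big\{B_i,\sum_jw_{ij}x_{ij}\Big\}.
\]
A mechanism is \emph{feasible} if it outputs an allocation and payments that
respect the reported constraints. It is \emph{truthful} if, whatever the others
report, the true report maximizes~\eqref{eq:utility} and makes it non-negative.
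We require both properties for every outcome of the mechanism's coins. The
approximation ratio is $\alpha$ if the revenue $\alg$ always satisfies
$\E(\alg)\ge\alpha\cdot\opt$.

\begin{table}[tb]
\centering
\caption{Approximation ratios for divisible items in the fully private setting.}
\label{tab:results}
\begin{tabular}{l@{\qquad}c@{\qquad}l}
\hline
 & Proved in~\cite{LXZ} & This paper\\ \hline
Multiple items, unit demand agents & $1/30528$ & $1/39$ (Theorem~\ref{thm:main})\\
\quad with the prices and probabilities of~\cite{LXZ} & $1/30528$ &
$1/2274$ (Theorem~\ref{thm:original})\\
Single item & $1/52$ & $1/39$ (Theorem~\ref{thm:main}, $m=1$)\\ \hline
\end{tabular}
\end{table}

\medskip
We give a feasible and truthful polynomial-time mechanism with ratio $1/39$ (see
Table~\ref{tab:results}). It keeps the design of~\cite{LXZ}: either sell whole
items greedily, or learn reserve prices from a random half of the agents and sell
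to the other half. We use a simpler pricing rule, but the main change is in the
analysis.

The analysis in~\cite{LXZ} runs a greedy algorithm twice, once on all agents and
once on the sample, and relates the two runs through monotonicity lemmas. It then
divides the items into two classes and applies a concentration bound to one of
them. This controls the revenue of an auxiliary untruthful mechanism, which is
finally coupled with the real one.

We use none of these steps. We follow only the run on the sample, and let the
unsampled agents pass through it without changing the prices. Each item then
accumulates two totals, one from the sampled agents and one from the others. The
first sets the price and the second measures the demand at that price, so the
sale earns a constant fraction of the smaller total. A fair coin decides which
total each contribution joins. Hence, in expectation, the smaller total and the
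largest single contribution together account for a constant fraction of the
whole. Selling whole items pays for the largest contributions.

\subsection{Related Works}

The closest work is~\cite{LXZ}. The theorem, the two selling procedures
(Algorithms~\ref{alg:whole} and~\ref{alg:reserve}) and the idea of mixing them
are due to that paper, and we know of no other proof of the theorem. Its use of
sampling builds on Lu and Xiao~\cite{LX}, who study the liquid welfare
objective~\cite{DP} in large markets, and on a concentration lemma of Chen,
Gravin and Lu~\cite{CGL}.

Deferring the sampling coins inside a greedy scan is the technique of Korula and
P\'al~\cite{KP}, who used it to simplify the work of Dimitrov and
Plaxton~\cite{DiP} on secretary matching. Related arguments give single-sample
prophet inequalities~\cite{CDF}. In a matching, one sampled agent closes an item,
whereas here an item is shared by many agents of different sizes.
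Lemma~\ref{lem:split} handles this difference. With other constants, that lemma
also follows from Davis's martingale inequality~\cite{Davis}; we prove it
directly. Lemma~\ref{lem:reserve} is a variant of the usual posted-price
argument, which balances the sold part of an item against the unsold
part~\cite{FGL}.

Other work on value maximizers gives the auctioneer more information. Balseiro et
al.~\cite{BDMMZ} design Bayesian mechanisms when only the target ratios are
private. Liu, Shen and Wang~\cite{LSW} obtain half of the first-best revenue from
additive agents with public values. Kroll and Reiffenh\"auser~\cite{KR} bound the
liquid welfare of posted prices when the distributions of the agents are known.

\subsection{Paper Organization}

Section~\ref{sec:split} proves the one probabilistic inequality that we need, and
Section~\ref{sec:unit} proves the main theorem. These two sections rely on no
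outside result. Section~\ref{sec:original}, which is not needed for the main
theorem, applies the argument to the original mechanism.

\section{Warm-up: Splitting a Sum by Coin Flips}\label{sec:split}

Consider a process with finitely many steps on a finite probability space. It
keeps two totals $X$ and $Y$, both initially $0$. In each step, the history
determines an amount $a\ge0$, and then a fresh fair coin decides whether $a$ is
added to $X$ or to $Y$. Let $M$ be the largest amount so far, initially $0$.

\begin{lemma}\label{lem:split}
At the end of the process, $\E(X)=\E(Y)$ and
\[
\E(X+Y)\le 8\,\E(\min\{X,Y\})+\E(M).
\]
\end{lemma}

\begin{proof}
Each step adds $a/2$ to either total in conditional expectation, so
$\E(X)=\E(Y)$. Let $T:=X+Y$ and $\Phi:=XY/T$, with $\Phi:=0$ if $T=0$. Then
$\Phi\le\min\{X,Y\}$ and $\Phi\le T/4$. Given the history, a step with $a>0$
increases $\Phi$ in expectation by
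\[
\frac{XY+aT/2}{T+a}-\Phi
=\frac{a\,(T/2-\Phi)}{T+a}
\ge\frac{aT}{4(T+a)}
\ge\frac{\min\{a,T\}}{8}
\ge\frac{\min\{a,M\}}{8}.
\]
The same step increases $M$ by exactly $a-\min\{a,M\}$. Thus $8\Phi+M$ gains at
least $a$ in expectation, while $T$ gains $a$. Summing over the steps gives
$\E(T)\le\E(8\Phi+M)$. \qed
\end{proof}

\section{Multiple Items Auction for Unit Demand Agents}\label{sec:unit}

This section first proves one revenue bound for each of the two selling
procedures. It then sets the reserve prices and combines the two bounds by
Lemma~\ref{lem:split}. A maximum over an empty set is $0$, and ties are broken by
index (lexicographically for pairs). An agent who is not served gets nothing and
pays nothing.

\subsection{Indivisibly Selling}

The first procedure, Algorithm~\ref{alg:whole}, is greedy matching with
first-price payments. Use $\alg_1$ to denote its revenue.

\begin{algorithm}[htb]
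\caption{\; Indivisibly Selling}\label{alg:whole}
\begin{algorithmic}[1]
\Require The reports of all agents.
\While{some agent and some item remain}
\State Each remaining agent $i$ bids the maximum of $c_{ij}$ over the remaining
items $j$.
\State The highest bidder $i$ receives the whole remaining item $j$ with the
largest $w_{ij}$.
\State Charge her $c_{ij}$, which equals her bid, and remove $i$ and $j$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:whole}
Algorithm~\ref{alg:whole} is feasible and truthful. For any disjoint agent sets
$A_1,\dots,A_m$,
\[
\sum_j\max_{i\in A_j}c_{ij}\le2\alg_1.
\]
\end{lemma}

\begin{proof}
Feasibility holds by the definition of $c_{ij}$. Compare a run in which agent $i$
tells the truth with a run in which she lies. They agree until the first round
that she wins in at least one of them; if there is no such round, she gets nothing
in both. If she wins this round when telling the truth, she gets her favorite
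remaining item, and the lie cannot do better. Otherwise her false bid exceeds her
true bid, and paying it violates one of her constraints.

Let $q_j$ be the payment collected for item $j$. For any pair $(i,j)$, the first
round that removes $i$ or $j$ has a winning bid of at least $c_{ij}$, so
$c_{ij}\le p_i+q_j$. Sum this over one maximizing agent from each non-empty $A_j$.
These agents are distinct, so the sum is at most $2\alg_1$. \qed
\end{proof}

\subsection{Selling at Reserve Prices}

The second procedure, Algorithm~\ref{alg:reserve}, sells to an agent set $R$ at
given reserve prices $r_j\ge0$. We read $B_i/0$ as $\infty$. Use $\alg_2$ to
denote its revenue.

\begin{algorithm}[htb]
\caption{\; Selling at Reserve Prices}\label{alg:reserve}
\begin{algorithmic}[1]
\Require An agent set $R$, the reports of its agents, and reserve prices
$\{r_j\}_{j\in[m]}$.
\For{each agent $i\in R$ in the order of indices}
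\State For each item $j$ with $r_j\le w_{ij}$, let $y_{ij}$ be the smaller of
$B_i/r_j$ and the unsold fraction of $j$.
\State Among these items, if there are any, pick the one that maximizes
$w_{ij}y_{ij}$.
\State For this item, set $x_{ij}\gets y_{ij}$ and
$p_i\gets\min\{B_i,w_{ij}y_{ij}\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reserve}
For fixed $R$ and $\{r_j\}$, Algorithm~\ref{alg:reserve} is feasible and truthful.
Let $A_1,\dots,A_m$ be disjoint agent sets such that $r_j\le w_{ij}$ whenever
$i\in A_j$. Then for any $K\ge0$,
\[
\sum_j\min\Big\{Kr_j,\sum_{i\in A_j\cap R}c_{ij}\Big\}\le(K+1)\alg_2.
\]
\end{lemma}

\begin{proof}
Feasibility is immediate. The report of agent $i$ does not affect the supply that
she finds. Whatever she reports, if she receives a fraction $x>0$ of item $j$, she
pays at least $r_jx$. If this payment meets her true constraints, then
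$r_j\le w_{ij}$ and $x\le y_{ij}$ for her true parameters. The true report gives
her the most valuable of all such options, which proves truthfulness.

Let $s_j$ be the fraction of item $j$ sold by the end, so that
$\sum_js_jr_j\le\alg_2$. An agent $i\in A_j\cap R$ finds at least $1-s_j$ of item
$j$ unsold. Since $w_{ij}\ge r_j$, we have
$w_{ij}y_{ij}\ge\min\{B_i,(1-s_j)w_{ij}\}$. The item she picks is at least as
good, so $p_i\ge(1-s_j)c_{ij}$. A minimum is at most any weighted average, and
therefore the left-hand side is at most
\[
\sum_j\Big(s_j\cdot Kr_j+(1-s_j)\sum_{i\in A_j\cap R}c_{ij}\Big)
\le K\alg_2+\alg_2,
\]
completing the proof. \qed
\end{proof}

\subsection{Final Mechanism}

The final mechanism is stated in Algorithm~\ref{alg:main}.

\begin{algorithm}[htb]
\caption{\; Multiple Items Auction for Unit Demand Agents}\label{alg:main}
\begin{algorithmic}[1]
\Require The reports of all agents.
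\State With probability $1/13$, run Algorithm~\ref{alg:whole} and stop.
\State Put each agent into $S$ or $R$ by an independent fair coin. Set
$X_j\gets0$ for each item $j$.
\For{each pair $(i,j)\in S\times[m]$ in decreasing order of $w_{ij}$}
\If{$i$ is unassigned and $X_j<w_{ij}$}\label{line:test}
\State Assign $i$ to $j$ and set $X_j\gets X_j+c_{ij}$.
\Comment{Nothing is sold to $i$.}
\EndIf
\EndFor
\State Run Algorithm~\ref{alg:reserve} on $R$ with reserve prices $r_j:=X_j/2$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is feasible and truthful, runs in polynomial time, and
has expected revenue at least $\opt/39$.
\end{theorem}

\begin{proof}
An agent in $S$ gets nothing whatever she reports, and an agent in $R$ cannot
affect the prices. So feasibility and truthfulness follow from
Lemmas~\ref{lem:whole} and~\ref{lem:reserve}. The running time is clear.

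For the analysis, extend the scan to all pairs in $[n]\times[m]$, with the same
test in line~\ref{line:test}. When an agent $i\in R$ is assigned to item $j$, add
$c_{ij}$ to a second total $Y_j$, initially $0$, instead of $X_j$. This does not
change any $X_j$. Let $A_j$ be the set of all agents assigned to $j$, and let
$M_j:=\max_{i\in A_j}c_{ij}$. The sets $A_j$ are disjoint. In the displayed
formulas, $X_j$ and $Y_j$ denote the final totals.

The test does not depend on the coin of agent $i$, so we may flip that coin just
after she is assigned. For each item $j$, the totals $X_j$ and $Y_j$ then follow
the process of Section~\ref{sec:split}, with $a=0$ in the steps that assign nobody
to $j$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:split}
\E(X_j)=\E(Y_j)\le4\,\E(\min\{X_j,Y_j\})+\tfrac12\E(M_j).
\end{equation}

We first bound $\opt$. Suppose that an optimal allocation gives agent $i$ a
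fraction $x^*_{ij}>0$ of item $j$. If $w_{ij}$ is at most the final $X_j$, she
contributes at most $x^*_{ij}X_j$ to $\opt$. Otherwise, by the end of step
$(i,j)$ she has been assigned to an item $k$ with $w_{ik}\ge w_{ij}$, and she
contributes at most $c_{ij}\le c_{ik}$, her own term in $X_k+Y_k$. Summing over
the agents,
\begin{equation}\label{eq:opt}
\opt\le\sum_jX_j+\sum_j(X_j+Y_j).
\end{equation}

Next, every $i\in A_j$ has $r_j\le w_{ij}$. Indeed, $X_j<w_{ij}$ when she is
assigned. From then on all weights are at most $w_{ij}$, so every increase of
$X_j$ starts below $w_{ij}$ and adds at most $w_{ij}$. Hence $X_j$ stays below
$2w_{ij}$. Now Lemma~\ref{lem:reserve} with $K=2$ and Lemma~\ref{lem:whole} give,
for every outcome of the coins,
\begin{equation}\label{eq:rev}
\sum_j\min\{X_j,Y_j\}\le3\alg_2
\qquad\text{and}\qquad
\sum_jM_j\le2\alg_1.
\end{equation}
Taking expectations in~\eqref{eq:opt} and using~\eqref{eq:split}
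and~\eqref{eq:rev},
\[
\opt\le3\sum_j\E(X_j)\le36\,\E(\alg_2)+3\alg_1
=39\Big(\frac{12}{13}\E(\alg_2)+\frac1{13}\alg_1\Big)=39\,\E(\alg),
\]
completing the proof. \qed
\end{proof}

\section{The Original Mechanism}\label{sec:original}

This section shows that the simplification does not depend on our choice of
prices. The mechanism of~\cite[Algorithm~5]{LXZ} sells whole items with
probability $45/53$. Otherwise it draws $S$ and $R$ as above and runs
Algorithm~\ref{alg:reserve} with $r_j:=W_j/12$, where $W_j$ is computed as
follows. Start with $W_j=0$ and supply $\rho_j=1$, and scan the pairs of positive
weight in $S\times[m]$ in decreasing order of weight. At pair $(i,j)$, if $i$ is
unassigned and $\rho_j>1/2$, assign $i$ to $j$ and put
\[
z_i:=\min\{\rho_j,B_i/w_{ij}\},\qquad a_i:=w_{ij}z_i.
\]
Then subtract $z_i$ from $\rho_j$ and add $a_i$ to $W_j$.

\begin{remark}\label{rem:ties}
The greedy matching in~\cite{LXZ} is Algorithm~\ref{alg:whole}, except that it
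breaks a tie between two agents by their reported values. This detail has to be
changed. Take one item and two agents with $B_i=\tau_i=1$ and values $2$ and $3$.
Both bid $1$, so the first agent loses, but by reporting value $4$ she wins and
still pays $1$. We therefore break ties between agents by index. The revenue
bound of Lemma~\ref{lem:whole} holds under either rule.
\end{remark}

\begin{theorem}\label{thm:original}
With ties broken as in Remark~\ref{rem:ties}, the mechanism of~\cite{LXZ} is
feasible and truthful, and has expected revenue at least $\opt/2274$.
\end{theorem}

\begin{proof}
Feasibility and truthfulness follow as before. Again extend the scan to all
agents: an agent in $R$ is assigned and gets her amount $a_i$ by the same rule,
but changes neither $\rho_j$ nor $W_j$. Let $a_i:=0$ if $i$ is never assigned. An
agent assigned to $j$ has $c_{ij}/2\le a_i\le c_{ij}$. Since $a_i$ is determined
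before her coin is flipped, $\E(\sum_ia_i)=2\sum_j\E(W_j)$.

Suppose that $w_{ij}$ exceeds twice the final $W_j$. Then $\rho_j>1/2$ at step
$(i,j)$, since otherwise half of the item would have gone at weights at least
$w_{ij}$. So $i$ is assigned by the end of that step, and $c_{ij}\le2a_i$. The
argument for~\eqref{eq:opt} now gives $\opt\le2\sum_jW_j+2\sum_ia_i$, and hence
$\opt\le6\sum_j\E(W_j)$.

Let $A_j$ consist of the agents $i$ assigned to $j$ for whom $W_j\le11w_{ij}$ just
before the assignment. From that moment $W_j$ grows by at most $w_{ij}$, so
$r_j\le w_{ij}$. Let $X_j$ and $Y_j$ be the sums of $a_i$ over $A_j\cap S$ and
$A_j\cap R$, and let $M_j:=\max_{i\in A_j}a_i$. Membership in $A_j$ is also
determined before the coin is flipped, so~\eqref{eq:split} holds.

A sampled agent who is assigned to $j$ but is not in $A_j$ has
$a_i\le z_iW_j/11$, and the fractions $z_i$ of these agents sum to at most $1$.
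Thus $\frac{10}{11}W_j\le X_j\le W_j=12r_j$. Lemma~\ref{lem:reserve} with $K=12$
gives $\sum_j\min\{X_j,Y_j\}\le13\alg_2$, and Lemma~\ref{lem:whole} gives
$\sum_jM_j\le2\alg_1$. Since
$\E(\alg)=\frac8{53}\E(\alg_2)+\frac{45}{53}\alg_1$,
\[
\opt\le\frac{33}{5}\sum_j\E(X_j)
\le\frac{33}{5}\big(52\,\E(\alg_2)+\alg_1\big)
\le\frac{33}{5}\cdot\frac{52\cdot53}{8}\,\E(\alg)
\le2274\,\E(\alg),
\]
completing the proof. \qed
\end{proof}

\section{Conclusion and Open Problems}

The constant approximation for unit-demand value maximizers follows from one
greedy scan and one inequality about fair coins. We chose the constants to keep
the proof short, and the best possible ratio remains to be determined. It is also
natural to ask whether a deterministic truthful mechanism can achieve a constant
ratio. Finally, our proof uses the fact that each agent is assigned only once, so
that her coin is fresh when it is needed. An additive agent may contribute to many
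items with the same coin. The argument therefore does not settle the question
of~\cite{LXZ} on additive agents in the fully private setting without a large
market assumption.

\end{document}
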